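\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Space-Optimal Minimal Perfect Hashing with a Single Probe,\\
and the Number of Bits a Query Must Read}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A minimal perfect hash function (MPHF) for $n$ keys needs about
$\OPT=\log_2(n^n/n!)\approx1.44n$ bits. Known constructions come close to this
bound or answer queries with about one memory access, but not both.

We show that the two goals do not conflict. Given fully random hash functions,
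$\OPT+\Oh(1)$ bits suffice for an MPHF whose query reads a single seed of
$\Oh(\log n)$ bits, at a position that depends on the key alone. If non-adaptive
queries may read only $t$ bits, the least possible redundancy is $n/2^t$ up to
polylogarithmic factors, for essentially the whole range of $t$. These results
concern space and queries: our seeds are found by exhaustive search.

We also prove a lower bound for arbitrary MPHFs. Reading $t$ bits per query,
adaptively and on average, forces redundancy $\Omega(n/4^t)-\Oh(1)$. Space
$(1+\eps)\OPT$ therefore costs $\Theta(\log 1/\eps)$ bits per query, and our
bounds fix the leading constant within a factor of two. As an application we
obtain two-probe static dictionaries with $\Oh(1)$ redundant bits for large
universes.
\end{abstract}

\section{Introduction}

A \emph{minimal perfect hash function} (MPHF) for a set $S$ of $n$ keys from a
universe $U$ of size $u$ maps $S$ bijectively to the \emph{slots}
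$[n]=\{1,\dots,n\}$. In this paper we determine how the space of an MPHF depends
on the amount of memory that a query inspects. As is customary in this area,
fully random hash functions are available for free and take constant time to
evaluate.\footnote{Corollary~\ref{cor:det} removes this assumption in the
cell-probe model. Our lower bounds hold in spite of it.} We write $\log$ for
$\log_2$ and assume throughout that $n$ is large.

\begin{definition}[MPHF Scheme]\label{def:scheme}
A \emph{scheme} consists of two algorithms that share a random oracle $\omega$,
which supplies all their randomness. The \emph{query} is given $x\in U$, reads
bits of a string $M\in\{0,1\}^m$ and returns $h_M(x)\in[n]$. The
\emph{construction} is given $S$ and either fails or outputs an $M$ such that
$h_M$ is bijective on $S$. For every $S$ it must succeed with probability at
least $\frac12$.

The scheme has \emph{read cost} $t$ if for every $S$, conditioned on success, a
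query for a uniformly random $x\in S$ reads at most $t$ bits in expectation. It
is \emph{non-adaptive} if the positions read depend only on $x$ and $\omega$. It
uses a \emph{single probe} if these positions moreover form an interval.
\end{definition}

For $u\ge n^2$ every scheme has $m\ge\OPT-\Oh(1)$ \cite{Mehlhorn,FK}, where
\[
  \OPT=\log\frac{n^n}{n!}=n\log e-\Theta(\log n).
\]
We call $R=m-\OPT$ the \emph{redundancy}. We would like both $R$ and the read
cost to be small.

\subsection{Baseline Solutions}

Brute force tries random functions until one is bijective on $S$ and stores its
index. This has redundancy $\Oh(1)$, but every query reads all of $M$.

\emph{Bucket placement} hashes keys to small buckets and stores one \emph{seed}
per bucket, which selects the hash function for that bucket. A query needs only
one seed. The seeds are normally chosen one after the other, however, and
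Lehmann, Sanders, Walzer and Ziegler \cite{Consensus} observed that storing the
first seed that works wastes $\Omega(1)$ bits per seed.

Their \textsc{Consensus} technique avoids this loss by searching for seeds
jointly. It yields redundancy $\Oh(\eps n)$ in construction time $\Oh(n/\eps)$
for $\eps\ge n^{-3/7}$. But it is applied to a splitting tree, and a query
fetches a seed from each of $\Theta(\log1/\eps)$ levels. This leaves open
whether queries have to get more expensive as the space approaches $\OPT$.

\subsection{The Trade-Off Between Space and Queries}

The answer is no if we count memory accesses, and yes if we count bits.

\begin{theorem}[Main result, informal summary of
Theorems~\ref{thm:plain}--\ref{thm:adaptive} and~\ref{thm:bucketed}]\ 
\begin{enumerate}
\item[(i)] A single probe of $\Oh(\log n)$ bits suffices for redundancy $\Oh(1)$.
\item[(ii)] For non-adaptive queries that read $t$ bits, the optimal redundancy
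is $n/2^t$ up to polylogarithmic factors, and a single probe achieves it. This
holds for $C\log\log n\le t\le\log n-3\log\log n$, where $C$ is a constant.
\item[(iii)] For arbitrary schemes with redundancy $\eps n$, where
$(\log n)^8/n\le\eps\le\frac14$, the optimal read cost lies between
$\frac12\log\frac1\eps-\Oh(1)$ and $\log\frac1\eps+\Oh(\log\log\frac1\eps)$.
\end{enumerate}
The lower bounds assume $u\ge n^2$.
\end{theorem}

We do not improve on the construction time of \textsc{Consensus}. The schemes in
(i) and (ii) take time $2^{\Oh(n)}$ to build. The scheme in (iii) takes time
$\Oh(n\log n)$ for fixed $\eps$, with a very large dependence on $\eps$.

\paragraph{Intuition.}
Take the string of $\OPT+r$ bits used by brute force and cut it into short
seeds, one per bucket. Every string still succeeds with probability $n!/n^n$, so
we still expect $2^r$ solutions. The danger is that solutions now come in large
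clusters, because strings that share seeds are correlated. Indeed, bucket sizes
fluctuate while the seeds have fixed length, so many buckets get too few bits
per key. What rescues us is that the cost of placing a key is not fixed either.
It is small while most slots are free and large when few are. We show that this
flexibility absorbs the fluctuations entirely.

For the lower bound, reveal the keys in random order. If $M$ is nearly optimal,
it says nothing about the next key except that this key avoids the slots taken
so far. If queries are short, a key by itself says a lot about its slot. Then
the next key tends to avoid earlier keys that favour the same slots. This
repulsion would be visible without $M$, but a uniformly random set does not
have it.

\subsection{Motivation: Memory Accesses in Perfect Hashing}

On large inputs, query time is governed by cache misses. The fastest MPHFs are
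therefore built to read one fixed-width seed for almost all keys
\cite{PtrHash,PHast,PHastR}. With $8$-bit seeds they need about $1.9$ bits per
key or more \cite{PHastR}, whereas \textsc{Consensus} reaches $1.444$. In theory,
the construction of Hagerup and Tholey \cite{HT} has constant query time and
redundancy $\Theta(n(\log\log n)^2/\log n)$. Our results show that the simplest
layout in use, an array of fixed-width seeds, has no inherent space penalty once
the seeds are slightly longer than $\log n$ bits. Only the problem of finding
the seeds remains.

\subsection{Overview of the Paper}

Section~\ref{sec:layout} describes two layouts and states the theorems.
Sections~\ref{sec:plain} and~\ref{sec:repaired} analyse the layouts, and
Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:apps} discusses
earlier work and gives applications, and Section~\ref{sec:conclusion} lists open
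problems. The concentration inequalities we use can be found in \cite{BLM}.

\section{Joint Search for Fixed-Width Seeds}\label{sec:layout}

\paragraph{The Plain Layout.}
A random function $g\colon U\to[B]$ assigns keys to $B$ buckets. Bucket $i$ has
a seed $\sigma_i\in[q_i]$. With an independent random function
$f\colon U\times\mathbb N\to[n]$, a query returns
\[
  h_\sigma(x)=f(x,\sigma_{g(x)}).
\]
The construction tries all vectors $\sigma=(\sigma_1,\dots,\sigma_B)$ and
outputs one that is \emph{successful}, meaning that $h_\sigma$ is bijective on
$S$. Given a budget of $m$ bits, we divide it among the seeds as evenly as
possible. There are then at most two seed lengths, so a seed can be located in
constant time.

\begin{theorem}[Performance of the Plain Layout]\label{thm:plain}
Let $\eta\in(0,1]$ be a constant and $(1+\eta)\ln n\le n/B\le4\ln n$. Let
$m=\lceil\OPT\rceil+r$ for an integer $0\le r\le\log n$. For every $S$, a
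successful seed vector exists with probability $1-\Oh(2^{-r})-n^{-\Omega(1)}$.

In particular, there is a scheme with redundancy $\Oh(1)$ whose queries take
constant time and use a single probe of at most $(1+\eta)\log n+2$ bits.
\end{theorem}

\paragraph{The Repaired Layout.}
For shorter seeds our analysis places only almost all buckets, so we add a repair
mechanism that needs no second probe. Let all seeds have $t$ bits, and write
$\eps=2^{-t}$ and $\ell=\log n$. We make three changes.
\begin{enumerate}
\item The last $w=\lceil\eps n\ell^4\rceil$ slots form a \emph{reserve}. We
declare $\lceil3\ell\rceil$ seed values to be \emph{special}. A special seed
hashes the keys of its bucket into the reserve. The other
$q=2^t-\lceil3\ell\rceil$ values are \emph{ordinary}.
\item A hash function makes each key a \emph{filler} with probability $2w/n$.
Fillers are hashed to $\lceil w\ell^2\rceil$ buckets of their own, whose ordinary
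seeds hash into $[n]$.
\item Let $n_0=n-w$. All other keys are hashed to
$B=\lceil(n_0+\eps n\ell^3)/\ln q\rceil$ \emph{main} buckets, whose ordinary
seeds hash into $[n_0]$.
\end{enumerate}
A query still finds its bucket from $x$ alone and reads just that bucket's seed.

\begin{theorem}[Performance of the Repaired Layout]\label{thm:repaired}
There is a constant $C$ such that for integers $C\log\log n\le t\le\log n$ the
repaired layout succeeds with probability $1-o(1)$. It uses a single probe of $t$
bits and has redundancy $\Oh(n2^{-t}\log^7n)$.
\end{theorem}

\paragraph{Limits.}
No non-adaptive scheme does much better, and adaptivity can at best halve the
number of bits read, up to lower order terms.

\begin{theorem}[Non-Adaptive Lower Bound]\label{thm:nonadaptive}
Let $u\ge n^2$ and $1\le t\le\log n$. A non-adaptive scheme whose queries read at
most $t$ bits has redundancy $\Omega(n/2^t)-\Oh(t^2)$.
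\end{theorem}

\begin{theorem}[Adaptive Lower Bound]\label{thm:adaptive}
Let $u\ge n^2$. A scheme with read cost $t$ has redundancy
$\Omega(n/4^t)-\Oh(1)$.
\end{theorem}

\section{Analysis of the Plain Layout}\label{sec:plain}

Theorem~\ref{thm:plain} follows from a second moment estimate. We state the
estimate in a form that also serves Section~\ref{sec:repaired}.

\subsection{Reduction of Theorem~\ref{thm:plain} to Lemma~\ref{lem:moment}}

Let $\lambda=n/B$ and $p=n!/n^n$, and let $Z$ be the number of successful seed
vectors. For every $g$ we have $\E[Z\mid g]=\E Z=p\prod_iq_i$. Let $s_i$ be the
size of bucket $i$ and $N$ the number of buckets with $s_i\le1$. For $B\ge2$ and
$\lambda\ge1$,
\begin{equation}\label{eq:sizes}
  \Pr[s_i=s]\le\frac{\lambda^s}{s!}\Big(1-\frac1B\Big)^{n-s}
  \le e^{-\lambda}\frac{(2\lambda)^s}{s!},
  \qquad\text{hence}\qquad \E N\le3ne^{-\lambda}.
\end{equation}

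\begin{lemma}\label{lem:moment}
Assume $3000\ln\ln n\le\lambda\le4\ln n$ and
$e^{\lambda-2}\le q_i\le e^{\lambda+2}$ for all $i$. With probability
$1-e^{-\Omega(\lambda)}$ over $g$, all buckets have size at most $24\ln n$ and
\[
  \rho:=\frac{\E[Z^2\mid g]}{(\E Z)^2}
  \le\exp\Big(\Oh\Big(ne^{-2\lambda}+\frac{\ln^4n}{n}\Big)\Big)
  +\Oh\Big(\frac{e^{(\lambda+3)N}}{\E Z}\Big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:plain}]
Every seed length is within $1$ of $m/B=\lambda\log e+o(1)$, so
Lemma~\ref{lem:moment} applies. We have $\E Z=p2^m\ge2^r$ and
$ne^{-2\lambda}\le1/n$. By \eqref{eq:sizes}, $N=0$ with probability
$1-\Oh(n^{-\eta})$. So with probability $1-n^{-\Omega(1)}$ over $g$, Chebyshev's
inequality gives
\[
  \Pr[Z=0\mid g]\le\rho-1=\Oh\big(2^{-r}+(\ln^4n)/n\big).
\]
For the last claim, take $B=\lfloor n/((1+\eta)\ln n)\rfloor$ and let $r$ be a
large constant.
\end{proof}

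\subsection{Proof of Lemma~\ref{lem:moment}}

\paragraph{Bucket Sizes.}
Let $L=e^{\lambda/3000}$, so $\ln n\le L\le n^{1/750}$. Call bucket $i$
\emph{irregular} if $|s_i-\lambda|>\lambda/10$. The following hold with
probability $1-\Oh(L^{-2})$.
\begin{itemize}
\item[(G1)] All $s_i$ are at most $24\ln n$.
\item[(G2)] At most $n/L^8$ buckets are irregular.
\item[(G3)] $\sum_{i:\,s_i\ge2}L^{-4s_i}\le ne^{-\lambda}L^{-5}$.
\end{itemize}
For (G1), use the Chernoff bound $\Pr[s_i\ge k]\le2^{-k}$ for $k\ge6\lambda$.
The other two follow from Markov's inequality. A bucket is irregular with
probability at most $2e^{-\lambda/300}=2L^{-10}$. By \eqref{eq:sizes}, the sum in
(G3) has expectation at most
$Be^{-\lambda}(2\lambda L^{-4})^2\le16ne^{-\lambda}L^{-7}$. We now fix a $g$ that
satisfies (G1)--(G3).

\paragraph{Overlaps.}
Consider two seed vectors, and suppose that the buckets on which they agree hold
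$k$ keys. Assume the first vector is successful. Under the second vector the
other $n-k$ keys get fresh hash values, and they must fill the same $n-k$ slots
as before. This has probability $(n-k)!/n^{n-k}=p\,\varphi(k)$, where
\[
  \varphi(k)=\prod_{j=0}^{k-1}\Big(1-\frac jn\Big)^{-1}.
\]
Let $a=\sum_is_i\xi_i$ for independent Bernoulli variables $\xi_i$ with means
$1/q_i$. Averaging over all pairs of seed vectors gives
\[
  \rho=\sum_{k=0}^nT_k,\qquad\text{where } T_k=\Pr[a=k]\,\varphi(k).
\]

\paragraph{Small Overlaps.}
For $k\le n/2$ we have $\varphi(k)\le e^{k^2/n}$, since $-\ln(1-x)\le2x$ on
$[0,\frac12]$.

\emph{Case 1: $k\le n/L^4$.} Let $\mu=\E a\le e^{2-\lambda}n$ and
$\theta=1/(24\ln n)$. By (G1) we have $e^{\theta s_i}-1\le2\theta s_i$, so
$\E e^{\theta a}\le e^{2\theta\mu}$. Put $k_0=4\mu+200\ln^2n$. The terms of this
case with $k\le k_0$ sum to at most
\[
  e^{k_0^2/n}=\exp\big(\Oh(ne^{-2\lambda}+(\ln^4n)/n)\big).
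\]
For $k>k_0$, Markov's inequality gives
$T_k\le\exp(-\theta k/2+k/L^4)\le e^{-\theta k/4}\le n^{-2}$.

\emph{Case 2: $n/L^4<k\le n/2$.} We use (G1) and (G2) for the irregular buckets
and $s_i\le1.1\lambda$ for the others to get
\[
  \E e^{0.8a}\le e^{24(\ln n)n/L^8}\big(1+e^{2-0.12\lambda}\big)^B
  =e^{\Oh(n/L^7)}.
\]
Therefore $T_k\le\exp(-0.8k+0.5k+\Oh(n/L^7))\le e^{-k/4}\le n^{-2}$.

These two cases together give the first summand of the lemma.

\paragraph{Large Overlaps.}
Now let $k=n-b$ with $b<n/2$, so that $\varphi(k)=b!/(n^bp)$. For $D\subseteq[B]$,
the probability that $\{i:\xi_i=0\}=D$ is at most $\prod_{i\notin D}q_i^{-1}$.
Hence
\begin{equation}\label{eq:large}
  T_{n-b}\cdot\E Z\le\frac{b!}{n^b}
  \sum_{D:\ \sum_{i\in D}s_i=b}\ \prod_{i\in D}q_i .
\end{equation}
For $b=0$ the set $D$ contains only empty buckets. As $1+q_i\le e^{\lambda+3}$,
the right side is then at most $e^{(\lambda+3)N}$. In general the sum in
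\eqref{eq:large} is the coefficient of $z^b$ in $\prod_i(1+q_iz^{s_i})$. With
$b!\le eb(b/e)^b$ we get, for $b\ge1$ and any $z\in(0,1]$,
\begin{equation}\label{eq:z}
  T_{n-b}\cdot\E Z\le eb\Big(\frac b{enz}\Big)^b\prod_{i=1}^B(1+q_iz^{s_i}).
\end{equation}

\emph{Case 3: $n/L^4<b<n/2$.} Take $z=\frac14$, so
$b/(enz)\le2/e\le e^{-0.3}$. An irregular bucket contributes a factor of at most
$e^{\lambda+3}$ to the product. Every other bucket has
$q_iz^{s_i}\le e^{\lambda+2}4^{-0.9\lambda}\le e^{2-0.24\lambda}$. By (G2) the
product is $e^{\Oh(n/L^7)}$, so \eqref{eq:z} is at most $eb\,e^{-b/4}$.

\emph{Case 4: $1\le b\le n/L^4$.} Take $z=b/n\le L^{-4}$. By (G3),
\[
  \sum_{i:\,s_i\ge2}q_iz^{s_i}\le e^{\lambda+2}(zL^4)^2\,ne^{-\lambda}L^{-5}
  =e^2bzL^3\le\frac{e^2b}L\le\frac b2 .
\]
The buckets with $s_i\le1$ contribute a factor of at most $e^{(\lambda+3)N}$, so
\eqref{eq:z} is at most $eb\,e^{-b/2}e^{(\lambda+3)N}$.

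Summing over $b$ gives the second summand of the lemma. \qed

\section{Analysis of the Repaired Layout}\label{sec:repaired}

For $t$ below $\frac12\log n$, Lemma~\ref{lem:moment} guarantees only a small
success probability. Following an idea of Frieze \cite{Frieze}, we use
concentration to conclude that a near-solution exists with high probability. In
this section, ``whp'' means with probability $1-o(1)$.

\begin{proof}[Proof of Theorem~\ref{thm:repaired}]
Note that $\eps n\ge1$ and $\eps\le\ell^{-C}$. Since
$t/\ln q=(1+\Oh(\eps\ell))\log e$, the layout takes
$t(B+\lceil w\ell^2\rceil)=\OPT+\Oh(\eps n\ell^7)$ bits. Whp there are between
$1.5w$ and $2.5w$ fillers, and we condition on such a set of fillers. The seeds
are chosen in three steps.

\emph{Step 1: main buckets.} Add dummy keys with independent hash values until
the main buckets hold exactly $n_0$ keys. With their ordinary seeds, these
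buckets form a plain layout on $n_0$ keys with $\lambda=\ln q-o(1)$. So
$e^{-\lambda}=\Theta(\eps)$, and Lemma~\ref{lem:moment} applies if $C$ is large.
We have $\E Z\ge q^Be^{-n_0}\ge e^{\eps n\ell^3}$, and $N\le\eps n\ell$ whp by
\eqref{eq:sizes}. The second summand of the lemma is then $o(1)$. So whp $g$
satisfies
\begin{equation}\label{eq:pz}
  \Pr[Z>0\mid g]\ge1/\rho\ge\exp\big(-\Oh(\eps^2n)-o(1)\big),
\end{equation}
where the first inequality is Cauchy--Schwarz.

Fix such a $g$. Let $V$ be the least number of main buckets that must be dropped
so that the others can be given ordinary seeds without any collision. We claim
that $V\le\eps n\ell$ whp. If $\eps^2n\le1/\ell$, then $V=0$ whp by
\eqref{eq:pz}. Otherwise $\sqrt n\le\eps n\sqrt\ell$. The hash values of
different buckets are independent, and changing those of one bucket changes $V$
by at most $1$. McDiarmid's inequality gives
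\[
  \Pr[|V-\E V|\ge x]\le2e^{-2x^2/B}.
\]
Taking $x=\E V$ and comparing with \eqref{eq:pz} shows
$\E V=\Oh(\eps n+\sqrt n)$. Taking $x=\sqrt n$ then shows
$V=\Oh(\eps n\sqrt\ell)$ whp, because $B=o(n)$. This proves the claim. We seed
all but $V$ main buckets and discard the dummy keys.

\emph{Step 2: the reserve.} Call a bucket \emph{deferred} if it was dropped in
Step~1 or holds two or more fillers. In expectation
$\Oh(w/\ell^2)=\Oh(\eps n\ell^2)$ fillers share their bucket. So whp each
deferred bucket has $\Oh(\ell)$ keys, and together they have at most
$2\eps n\ell^{2.5}$ keys. We place these buckets in the reserve one by one. A
given special seed causes a collision with probability at most
$\Oh(\ell)\cdot2\eps n\ell^{2.5}/w\le\frac12$. All special seeds of a bucket thus
fail with probability at most $n^{-3}$, and whp every deferred bucket is placed.

\emph{Step 3: the remaining fillers.} We are left with $F\ge w$ fillers, each
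alone in its bucket, and with exactly $F$ free slots. Each of these keys has $q$
independent uniform candidates in $[n]$, none of which has been looked at.
Suppose they cannot be matched to the free slots. By Hall's theorem there are
then $i\ge1$ keys and $j=F+1-i$ free slots such that no candidate of these keys
is among these slots. Let $k=\min(i,j)$. For given $i$ there are at most $n^{2k}$
choices of keys and slots. Each has probability at most
$e^{-ijq/n}\le e^{-kwq/(2n)}\le e^{-k\ell^4/4}$. So the matching exists except
with probability $2\sum_{k\ge1}(n^2e^{-\ell^4/4})^k=o(1)$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{Non-Adaptive Queries}

Here the redundancy comes from bits that no key of $S$ reads.

\begin{proof}[Proof of Theorem~\ref{thm:nonadaptive}]
Let $X_1,\dots,X_n$ be independent and uniform in $U$. They are distinct with
probability at least $\frac12$. Let $Z$ count the strings $M$ for which
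$h_M(X_1),\dots,h_M(X_n)$ are distinct, and fix an $\omega$ with
$\Pr[Z>0]\ge\frac14$. By the AM--GM inequality, a given $M$ is counted with
probability $n!\prod_j(|h_M^{-1}(j)|/u)\le n!/n^n$. So $\E Z\le2^R$. In
particular $R\ge-2$ and $m\ge n\log e-\Oh(\log n)\ge n$.

Let $a_j$ be the probability that a uniform key reads bit $j$, so
$\sum_ja_j\le t$. Let $\Lambda$ consist of the $\lceil m/2\rceil$ bits with
smallest $a_j$. On $\Lambda$ the $a_j$ are at most $2t/n$ and have average at
most $t/m$. Let $W$ be the number of bits in $\Lambda$ that no $X_k$ reads. By
convexity,
\[
  \E W=\sum_{j\in\Lambda}(1-a_j)^n\ge\frac m2\Big(1-\frac tm\Big)^n
  =\Omega(n/2^t).
\]
Let $W_k$ be the same count with $X_k$ omitted. Then $0\le W_k-W\le t$, and
$\sum_k(W_k-W)$ counts the bits in $\Lambda$ that exactly one $X_k$ reads. The
Efron--Stein inequality gives
\[
  \mathrm{Var}\,W\le\sum_k\E(W_k-W)^2\le t\sum_{j\in\Lambda}na_j(1-a_j)^{n-1}
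  \le4t^2\,\E W .
\]
If $\E W<128t^2$, the theorem follows from $R\ge-2$. Otherwise Chebyshev's
inequality shows that $Z>0$ and $W\ge\E W/2$ hold together with probability at
least $\frac18$. Unread bits can be changed freely, so $Z>0$ implies $Z\ge2^W$.
Hence $R\ge\log\E Z\ge\E W/2-3$.
\end{proof}

\subsection{Reduction of Theorem~\ref{thm:adaptive} to Lemma~\ref{lem:entropy}}

For adaptive queries we prove an inequality that does not mention probes. It
says that an MPHF can be nearly optimal only if the slot of a key is hard to
predict from the key. Entropy $H$ and relative entropy $D$ are measured in bits.

\begin{lemma}\label{lem:entropy}
Let $n\ge20$ and $u\ge n^2$, and let $X_1,\dots,X_n$ be a uniformly random
sequence of distinct keys. Let $M$ be a function of the set
$S=\{X_1,\dots,X_n\}$ that determines a map $h_M\colon U\to[n]$ which is
bijective on $S$. Write $J_i=h_M(X_i)$. Then
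\[
  H(M)\ge\OPT+\frac n{500}\cdot4^{-H(J_1\mid X_1)}-2 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
Repeat the construction with independent oracles until it succeeds, and prepend
the number of attempts in unary. The result is a prefix-free encoding $M$ of
expected length at most $m+2$. Its queries read at most $t+2$ bits in
expectation.

Now let $S$ be uniformly random and fix the sequence of oracles. Then $H(M)$ is
at most the expected length of $M$. For a fixed key, the bit sequences that its
query can see form a prefix-free set, and each determines the answer. So
$H(J_1\mid X_1)$ is at most the expected number of bits read for $X_1$. We apply
Lemma~\ref{lem:entropy} and average over the oracles. By convexity of
$x\mapsto4^{-x}$ this gives $m+2\ge\OPT+\frac n{500}4^{-t-2}-2$.
\end{proof}

The argument also covers prefix-free encodings of variable length. It further
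gives redundancy $\Omega(n/d^2)-\Oh(1)$ whenever the oracle confines each key to
$d$ candidate slots, however much a query reads.

\subsection{Proof of Lemma~\ref{lem:entropy}}

Since $M$ depends only on the set $S$, the pairs $(X_i,J_i)$ are exchangeable
given $M$, and $(J_1,\dots,J_n)$ is a uniformly random permutation given $M$.

Let $P$ and $Q$ be distributions with $D(P\|Q)\le\delta$. We use the standard
bound $\sum(\sqrt P-\sqrt Q)^2\le\delta$ on their Hellinger distance. By
Cauchy--Schwarz and the triangle inequality, respectively, it implies
\begin{align}
  |\E_PF-\E_QF|&\le\sqrt{2\delta\,(\E_PF^2+\E_QF^2)}
  &&\text{for real-valued }F,\label{eq:h1}\\
  \big|\sqrt{\E_PF}-\sqrt{\E_QF}\big|&\le\sqrt\delta
  &&\text{for }0\le F\le1.\label{eq:h2}
\end{align}

\paragraph{The Next Key is Nearly Uniform on the Free Slots.}
For $0\le k<n$, let $P_k$ be the distribution of $(M,X_1,\dots,X_k,Y)$ with
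$Y=X_{k+1}$. Define
\[
  Q_k(M,x_1,\dots,x_k,y)=\Pr[M,x_1,\dots,x_k]\cdot\frac n{u(n-k)}
\]
if $h_M(y)\notin\{h_M(x_1),\dots,h_M(x_k)\}$, and $Q_k=0$ otherwise. For given
$M$ and $y$ this condition holds with probability $(n-k)/n$. So $Q_k$ is a
probability distribution whose marginal on $(M,Y)$ is $Q_0$. The corresponding
marginal of $P_k$ is $P_0$. We have
\[
  \delta_k:=D(P_k\|Q_k)=\log\frac{u(n-k)}n-H(X_{k+1}\mid M,X_1,\dots,X_k).
\]
As $u\ge n^2$, the sequence of keys has entropy at least $n\log u-1$. The chain
rule therefore gives
\[
  \sum_{k=0}^{n-1}\delta_k=n\log u-\OPT-H(X_1,\dots,X_n\mid M)
  \le H(M)-\OPT+1=:\Delta .
\]
All $\delta_k$ are non-negative, and $[n/4,n/2]$ contains at least $n/5$
integers. Fix one of them, $k$, with $\delta:=\delta_k\le5\Delta/n$. Passing to
marginals shows that $\delta_0\le\delta$.

\paragraph{Measuring Predictability.}
Let $\pi(x)\in\mathbb R^n$ be the distribution of $J_1$ given $X_1=x$. Let $x$
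and $y$ be independent uniform keys, and let $\one$ be the all-ones vector. Then
$\E\pi(x)=\one/n$. Define
\[
  G=n\,\E\big[\pi(x)\pi(x)^{\mathsf T}\big]
  \qquad\text{and}\qquad\beta=\frac1n\sum_{i,j}G_{ij}^2 .
\]
By Bayes' rule, column $j$ of $G$ is $\E[\pi(X_1)\mid J_1=j]$. This gives the
first of the following identities, and expanding the square gives the second:
\begin{equation}\label{eq:beta}
  \beta=\E\,\big\|\E[\pi(X_1)\mid J_1]\big\|^2
  =n\,\E\big[\ip{\pi(x)}{\pi(y)}^2\big].
\end{equation}
By Cauchy--Schwarz on the diagonal of $G$, and then by Jensen's inequality,
\begin{equation}\label{eq:betalow}
  \beta\ge\Big(\frac{\operatorname{tr}G}n\Big)^2=\big(\E\,\pi_{J_1}(X_1)\big)^2
  \ge4^{-H(J_1\mid X_1)} .
\end{equation}
It remains to bound $\beta$ from above. To this end let
\[
  c_j=\frac nu\sum_{y:\,h_M(y)=j}\pi(y)
  \qquad\text{and}\qquad\alpha=\E\ip{\pi(X_1)}{c_{J_1}} .
\]
The vectors $c_j$ depend on $M$ and always sum to $\one$. We bound $\alpha$ from
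both sides.

\paragraph{A Lower Bound on $\alpha$.}
Let $\tilde c_j=\E[\pi(X_1)\mid M,J_1=j]$ and
$F=\ip{\tilde c_{h_M(Y)}}{\pi(Y)}\in[0,1]$. By Jensen's inequality and
\eqref{eq:beta},
\[
  \E_{P_0}F=\E\|\tilde c_{J_1}\|^2\ge\beta,
  \qquad\text{while}\qquad
  \E_{Q_0}F=\E\,\frac1n\sum_j\ip{\tilde c_j}{c_j}=\alpha .
\]
So \eqref{eq:h2} gives $\sqrt\alpha\ge\sqrt\beta-\sqrt\delta$, which implies
\begin{equation}\label{eq:alow}
  \alpha\ge\beta-2\sqrt{\beta\delta}.
\end{equation}

\paragraph{An Upper Bound on $\alpha$.}
Let $v_i=\pi(X_i)-\one/n$ and $v=v_1+\dots+v_k$. These vectors are orthogonal to
$\one$. We now test for repulsion with $F=\ip v{\pi(Y)}$.

Under $P_k$, the key $Y$ is uniform among the $u-k$ unused keys, whose vectors
$\pi(y)$ sum to $\frac{u-k}n\one-v$. Centred samples drawn without replacement
are non-positively correlated, so $\E\|v\|^2\le k\,\E\|v_1\|^2\le k$. Hence
\[
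  \E_{P_k}F=-\frac{\E\|v\|^2}{u-k}\ge-\frac k{u-k}\ge-\frac1n .
\]
To compute the mean under $Q_k$, note that the free slots are
$J_{k+1},\dots,J_n$. Exchangeability and $\sum_{i\ge2}c_{J_i}=\one-c_{J_1}$ give
\[
  \E_{Q_k}F=\frac1{n-k}\,\E\Big\langle v,\sum_{i>k}c_{J_i}\Big\rangle
  =k\,\E\ip{v_1}{c_{J_2}}
  =-\frac k{n-1}\,\E\ip{v_1}{c_{J_1}}
  =-\frac k{n-1}\Big(\alpha-\frac1n\Big).
\]
For the second moments, suppose first that $Y$ is uniform and independent of
$X_1,\dots,X_k$. For fixed $Y$ the terms $\ip{v_i}{\pi(Y)}$ are again centred
and non-positively correlated. So \eqref{eq:beta} gives
$\E F^2\le k\beta/n\le\beta/2$. Under both $P_k$ and $Q_k$, every value of
$(X_1,\dots,X_k,Y)$ is at most twice as likely as in this independent
experiment. Thus $\E_{P_k}F^2\le\beta$ and $\E_{Q_k}F^2\le\beta$. By
\eqref{eq:h1} the two means differ by at most $2\sqrt{\beta\delta}$. With
$k\ge n/4$ we obtain
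\begin{equation}\label{eq:aup}
  \alpha\le8\sqrt{\beta\delta}+5/n .
\end{equation}

\paragraph{Combining the Bounds.}
Inequalities \eqref{eq:alow} and \eqref{eq:aup} give
\[
  \beta\le10\sqrt{\beta\delta}+5/n\le\beta/2+50\delta+5/n .
\]
So $n\beta\le100n\delta+10\le500\Delta+10$, and \eqref{eq:betalow} completes the
proof. \qed

\section{Applications to Perfect Hashing and Dictionaries}\label{sec:apps}

\subsection{Existing Constructions and Bounds}

We recall the work closest to ours and refer to \cite{Survey} for a full account.

\paragraph{Bucket Placement.}
The plain layout is not new. It goes back to \cite{FCH,PaghHD} and underlies
\cite{CHD,PTHash}, where seeds are chosen greedily and then compressed. PtrHash
\cite{PtrHash} keeps seeds at fixed width by evicting buckets. PHast
\cite{PHast} does so by reserving a seed value that sends a bucket to a further
level. Our special seeds resemble that value but cause no further probe. What we
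add is the analysis of the best joint choice of seeds.

\paragraph{Joint Search.}
The insight that a joint choice of seeds saves space is from \cite{Consensus}.
There, overlapping seeds make backtracking efficient. Weaver and Heule \cite{WH}
find the entire bit string of an MPHF with a SAT solver, and report space close
to the limit in experiments with up to $40$ keys.

\paragraph{Lower Bounds.}
The classical bounds \cite{Mehlhorn,FK} ignore the cost of queries. Pagh
\cite{PaghCP} determines the worst-case bit-probe complexity of deterministic
MPHFs, which does not constrain schemes with free randomness. Viola \cite{Viola}
proves redundancy $n/2^{\Oh(t)}-\log n$ for membership in dense sets, where the
answers are dictated by the input. Vigna \cite{PHastR} shows that if keys are
confined to intervals of $W$ slots, a fraction $\Omega(1/W)$ of them cannot be
placed. We know of no earlier lower bound that relates the redundancy of an
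arbitrary MPHF to the cost of its queries.

\subsection{A Bucketed Variant for Short Seeds}

Theorem~\ref{thm:repaired} needs $t\ge C\log\log n$. If we count bits on average,
partitioning removes this restriction. Keys that do not fit are handled by a
cascade in the style of fingerprinting \cite{MSSZ}.

\begin{theorem}\label{thm:bucketed}
There is a constant $t_0$ such that for integers $t_0\le t\le\log n$ there is a
scheme with read cost $t+\Oh(1)$ and redundancy $\Oh(nt^7/2^t)$. For fixed $t$ it
is constructed in time $\Oh(n\log n)$.
\end{theorem}

\begin{proof}
For $t\ge\frac16\log n$ this follows from Theorem~\ref{thm:repaired}. Otherwise
let $\eps=2^{-t}$ and $K=2^{4t}\le\eps n$.

\emph{Chunks.} Form $\lfloor n/K\rfloor$ \emph{chunks} of $K$ slots each. A key
is hashed to any given chunk with probability $(1-\eps)K/n$, and to no chunk
with the remaining probability, which is at most $2\eps$. A chunk with at most
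$K$ keys is padded to $K$ keys with dummies. We then make $t$ independent
attempts to build its repaired layout with $t$-bit seeds. If $t_0$ is large,
Theorem~\ref{thm:repaired} applies and each attempt succeeds with probability at
least $\frac12$. A header of $t$ bits gives the first successful attempt in
unary. It is all zero if the chunk is overfull or all attempts fail. The chunks
take $n\log e+\Oh(\eps nt^7)$ bits at fixed offsets.

By Chebyshev's inequality, the chunk of a given key is overfull with probability
at most $1/(\eps^2K)=\eps^2$. So a query reads $\Oh(1)$ header bits in
expectation and at most $t$ seed bits. A key is left unplaced with probability at
most $4\eps$. With probability at least $0.9$, at most $40\eps n$ keys are
unplaced. Equally many slots are free.

\emph{Cascade.} Let $A$ be a large constant, and choose $j_0$ with
$40\eps n\le2^{j_0}<80\eps n\le n$. There are rounds $j=j_0,\dots,0$. Round $j$
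starts with at most $2^j$ unplaced keys and hashes them to $A2^j$ cells of
$\lceil\log(An/2^j)\rceil$ bits, all initially zero. While more than $2^{j-1}$
keys are unplaced, we take the next key that is alone in its cell. If some
non-zero seed hashes it to a free slot of $[n]$, we store that seed in the cell.
A query that is not answered by a chunk follows the rounds until it finds a
non-zero cell.

Conditioned on the past, a key is hashed to an already used cell with
probability at most $1/A$. A key that we try has no suitable seed with
probability at most $e^{-(A-1)/2}\le1/A$. If more than $2^{j-1}$ keys survive the
round, then one of these two events has occurred at least
$k=\lceil2^{j-3}\rceil$ times. This has probability at most
$2\binom{2^j}kA^{-k}\le2(8e/A)^k$. For large $A$ the sum over all rounds is below
$0.1$. So the construction succeeds with probability at least $0.8$, and
conditioning on success keeps the header cost at $\Oh(1)$.

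The size of the cascade, and the total number of its bits read by all keys of
$S$, are both at most $\sum_jA2^j\lceil\log(An/2^j)\rceil=\Oh(\eps nt)$. Each
round takes time $\Oh(n)$, and each chunk that is not overfull takes time
depending only on $t$.
\end{proof}

\subsection{Deterministic Schemes and Static Dictionaries}

In the cell-probe model only memory accesses are charged, so hash functions can
be built into the query algorithm. The usual union bound argument \cite{Newman}
then replaces the oracle by one more probe.

\begin{corollary}\label{cor:det}
For $u\ge n$ there is a deterministic cell-probe MPHF with
$\OPT+\log n+\log\log u+\Oh(1)$ bits whose queries make two probes of
$\Oh(\log n+\log\log u)$ bits.
\end{corollary}

\begin{proof}
Draw $T=\lceil n\log u\rceil$ independent oracles for the scheme of
Theorem~\ref{thm:plain}. As $\binom un2^{-T}<1$, there is an outcome in which
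every set succeeds with some oracle. Fix it, and store the index of a suitable
oracle in a header.
\end{proof}

This is the classical upper bound \cite{Mehlhorn,FK} on the space of an MPHF,
which is normally achieved by a query that reads the entire representation.

A \emph{static dictionary} decides whether $x\in S$ and needs $\log\binom un$
bits. For polynomial universes, Hu, Liang, Yu, Zhang and Zhou \cite{HLYZZ}
achieve polylogarithmic redundancy with a constant number of cell probes. For
large universes, Theorem~\ref{thm:plain} and standard quotienting give the
following.

\begin{corollary}\label{cor:dict}
Let $n$ and $u\ge n^8$ be powers of two. Given a random oracle, there is a static
dictionary with $\log\binom un+\Oh(1)$ bits whose queries make two probes of
$\Oh(\log u)$ bits. Its construction succeeds with probability at least
$\frac12$, and then all answers are correct.
\end{corollary}

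\begin{proof}
Choose a power of two $B$ with $2\ln n\le n/B\le4\ln n$. A random bijection
writes each $x\in U$ as a pair $(b,y)\in[B]\times[u/B]$, and $b$ is the bucket of
$x$. For each bucket and seed, an independent random bijection maps $y$ to a pair
$(j,z)\in[n]\times[u/(Bn)]$, and $j$ is the slot of $x$ under that seed. On $S$,
these bijections can be coupled with fully random functions except with
probability $n^2/u+\sum_bq_bs_b^2B/u=\Oh(n^7/u)=o(1)$, where we use
$q_b=\Oh(n^4)$. So Theorem~\ref{thm:plain}, with $r$ a large constant, provides
successful seeds with probability at least $\frac12$.

For each key of $S$, store $(b,z)$ in entry $j$ of a table. Given the seeds, the
triple $(b,j,z)$ determines $x$. A query therefore reads its seed, computes
$(j,z)$, and accepts exactly if entry $j$ equals $(b,z)$. The space is
\[
  \OPT+n\log\frac un+\Oh(1)=\log\frac{u^n}{n!}+\Oh(1)=\log\binom un+\Oh(1).
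  \qedhere
\]
\end{proof}

With the header of Corollary~\ref{cor:det}, this becomes a deterministic
dictionary with three probes and redundancy $\Oh(\log n+\log\log u)$. Pagh
\cite{PaghCP} showed that two word probes do not suffice in general for
deterministic dictionaries.

\section{Conclusion}\label{sec:conclusion}

Optimal space and a single memory access are compatible in minimal perfect
hashing: an array of jointly chosen fixed-width seeds is within $\Oh(1)$ bits of
the lower bound. What grows as the overhead $\eps$ shrinks is the number of bits
read. It is $\Theta(\log1/\eps)$, and no choice of layout avoids this.

\paragraph{Future Work.}
The main open problem is to find the seeds of Theorem~\ref{thm:plain} in
polynomial time, or to give evidence that this is impossible. Even redundancy
$n^{0.99}$ with a single probe of $\Oh(\log n)$ bits and a polynomial-time
construction would be interesting. The factor of two in the adaptive read cost
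also remains. Finally, the constants in our proofs are far too large to say
anything about $8$-bit seeds, and it would be useful to know the exact threshold
for such short seeds.

\begin{thebibliography}{99}\small

\bibitem{CHD} D.~Belazzougui, F.~C.~Botelho and M.~Dietzfelbinger. Hash,
displace, and compress. \emph{ESA}, 2009.

\bibitem{PHast} P.~Beling and P.~Sanders. PHast: Perfect hashing made fast.
\emph{ALENEX}, 2026.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration
Inequalities}. Oxford University Press, 2013.

\bibitem{FCH} E.~A.~Fox, Q.~F.~Chen and L.~S.~Heath. A faster algorithm for
constructing minimal perfect hash functions. \emph{SIGIR}, 1992.

\bibitem{FK} M.~L.~Fredman and J.~Koml\'os. On the size of separating systems
and families of perfect hash functions. \emph{SIAM J. Algebraic Discrete
Methods} 5(1), 1984.

\bibitem{Frieze} A.~M.~Frieze. On the independence number of random graphs.
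\emph{Discrete Mathematics} 81(2), 1990.

\bibitem{PtrHash} R.~Groot Koerkamp. PtrHash: Minimal perfect hashing at RAM
throughput. \emph{SEA}, 2025.

\bibitem{HT} T.~Hagerup and T.~Tholey. Efficient minimal perfect hashing in
nearly minimal space. \emph{STACS}, 2001.

\bibitem{HLYZZ} Y.~Hu, J.~Liang, H.~Yu, J.~Zhang and R.~Zhou. Optimal static
dictionary with worst-case constant query time. \emph{STOC}, 2025.
arXiv:2412.10655.

\bibitem{Survey} H.-P.~Lehmann, T.~Mueller, R.~Pagh, G.~E.~Pibiri, P.~Sanders,
S.~Vigna and S.~Walzer. Modern minimal perfect hashing: A survey.
arXiv:2506.06536.

\bibitem{Consensus} H.-P.~Lehmann, P.~Sanders, S.~Walzer and J.~Ziegler.
Combined search and encoding for seeds, with an application to minimal perfect
hashing. \emph{ESA}, 2025. arXiv:2502.05613.

\bibitem{Mehlhorn} K.~Mehlhorn. On the program size of perfect and universal
hash functions. \emph{FOCS}, 1982.

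\bibitem{MSSZ} I.~M\"uller, P.~Sanders, R.~Schulze and W.~Zhou. Retrieval and
perfect hashing using fingerprinting. \emph{SEA}, 2014.

\bibitem{Newman} I.~Newman. Private vs.\ common random bits in communication
complexity. \emph{Information Processing Letters} 39(2), 1991.

\bibitem{PaghHD} R.~Pagh. Hash and displace: Efficient evaluation of minimal
perfect hash functions. \emph{WADS}, 1999.

\bibitem{PaghCP} R.~Pagh. On the cell probe complexity of membership and perfect
hashing. \emph{STOC}, 2001.

\bibitem{PTHash} G.~E.~Pibiri and R.~Trani. PTHash: Revisiting FCH minimal
perfect hashing. \emph{SIGIR}, 2021.

\bibitem{PHastR} S.~Vigna. PHastR: Faster minimal perfect hashing with rotated
layouts. arXiv:2610.17833, 2026.

\bibitem{Viola} E.~Viola. Bit-probe lower bounds for succinct data structures.
\emph{SIAM J. Computing} 41(6), 2012.

\bibitem{WH} S.~Weaver and M.~Heule. Constructing minimal perfect hash functions
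using SAT technology. \emph{AAAI}, 2020.

\end{thebibliography}
\end{document}
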